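\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\matr}[1]{\left[\begin{matrix}#1\end{matrix}\right]}

\begin{document}

\title[Two wave-front sets for $\Sp_4$]{An elementary proof that two wave-front sets for $p$-adic $\Sp_4$ differ}
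\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading terms of a local character expansion can be selected by analytic closure or by Zariski closure. Tsai proved that the two choices disagree for certain epipelagic representations of $\Sp_4$. We prove his theorem directly from the local character expansion, using projectors onto characters of compact open subgroups and one quadratic form in four variables. The argument needs no supercuspidal character formula, Shalika germs, Galois cohomology or rational points on curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field, $G$ the group of $F$-points of a connected reductive group, and $\fg$ its Lie algebra. Near the identity, the character of an irreducible admissible complex representation $\pi$ of $G$ is described by the expansion of Howe and Harish-Chandra \cite[Thm.~16.2]{HC}. There are a neighborhood $U$ of $0\in\fg$ and constants $c_\cO(\pi)$, one for each nilpotent $G$-orbit $\cO\subset\fg$, with
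\begin{equation}\label{LCE}
\Theta_\pi(f\circ\log)=\sum_{\cO}c_\cO(\pi)\,I_\cO(\hat f)\qquad\text{for all }f\in C_c^\infty(U).
\end{equation}
Here $I_\cO$ is a positive invariant measure on $\cO$. Among the orbits with $c_\cO(\pi)\neq0$, let $\WF^{rat}(\pi)$ consist of those with maximal analytic closure, and $\WF^{Zar}(\pi)$ of those with maximal Zariski closure. The first set governs degenerate Whittaker models \cite{MW87}, and it contains the second. Tsai \cite{Tsa25} discovered that the containment can be strict. This note gives a simpler proof of his result.

We recall his example. Write $\fo$, $\fm=\varpi\fo$ and $\F_q$ for the integers, the maximal ideal and the residue field of $F$, and assume $q\equiv1\pmod 4$. In characteristic zero we impose nothing more on the residue characteristic $p$. In positive characteristic we keep Tsai's assumption $p\ge11$, and \eqref{LCE} is understood with a mock exponential such as the Cayley transform \cite{De02}. All we use about $\exp$ is that it is an analytic chart with $\exp Y=1+Y+O(|Y|^2)$.

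From now on $G=\Sp_4(F)$, defined by
\[
\langle x,y\rangle=x_1y_4+x_2y_3-x_3y_2-x_4y_1 .
\]
Fix a character $\psi$ of $F$ that is trivial on $\fm$ and not on $\fo$, and take $\hat f(Z)=\int_\fg\psi(\Tr ZY)f(Y)\,dY$. Put
\[
\fA=\matr{\fo&\fo\\ \fm&\fo},\qquad \fP=\matr{\fm&\fo\\ \fm&\fm},\qquad
A=\matr{0&0&0&\varpi^{-1}\\0&0&\varpi^{-1}&0\\1&0&0&0\\0&1&0&0}\in\fg,
\]
where the lattices $\fA,\fP\subset M_4(F)$ are written in $2\times2$ blocks. The group $J=G\cap(1+\fP)$ is the Moy--Prasad subgroup $G(F)_{1/2}$ of \cite{Tsa25}. It carries the character $\tilde\psi_A(k)=\psi(\Tr A(k-1))$.

\begin{theorem}[{Tsai \cite[Thm.~1.4]{Tsa25}, for $p\ge 11$}]\label{main}
Let $\pi$ be an irreducible component of $\operatorname{c-ind}_J^G\tilde\psi_A$. Then $\WF^{rat}(\pi)$ contains exactly two regular nilpotent orbits, and it also contains a subregular one. The set $\WF^{Zar}(\pi)$ consists of the two regular orbits.
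\end{theorem}

The components are direct summands \cite[\S2]{RY14}, so each contains $\tilde\psi_A$ by Frobenius reciprocity. Our proof applies to any irreducible admissible $\pi$ that contains $\tilde\psi_A$.

The proof in \cite{Tsa25} passes from $\pi$ to the Shalika germs of $A$ by the character formula of Kim--Murnaghan \cite{KM03}. It finds the regular germs from theorems of Shelstad and Kottwitz and a computation in Galois cohomology. It then detects the subregular germ with DeBacker's homogeneity theorem and a rational point on a curve of genus one. We use none of these steps. Our only inputs are \eqref{LCE}, which defines the objects in the theorem, and the standard description of the nilpotent orbits. A projector computation reduces the theorem to finding certain limits of quadratic forms. The regular limits are decided by a congruence modulo $\fm$, and the subregular limit comes from the pigeonhole principle.

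Several ideas are borrowed. The example, the element $e$ below and the study of orbit closures by quadratic forms are taken from \cite{Tsa25}, where the last is attributed to Djokovi\'c. The link between wave-front sets and asymptotic cones goes back to Barbasch--Vogan \cite{BV80} for real groups. For $p$-adic groups, see \cite{Prz90} and \cite{CO23}, and \cite{Tsa23} for a version in terms of cosets. The closest statement to our Proposition~\ref{prop:cone} is \cite[Thm.~3.5]{Nev24}, whose proof, due to Murnaghan, starts from the Kim--Murnaghan expansion. We prove what we need directly, using Howe's correspondence between characters and cosets \cite{How77}. Lemma~\ref{lem:intertwine} is an easy case of the usual intertwining computation; compare \cite[\S2]{RY14}. Isotropic vectors of the form $\langle v,Av\rangle$ were used to study genericity for $\Sp_4$ by Blondel--Stevens \cite{BS09}.

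\section{Nilpotent orbits}

Let $v_1,\dots,v_4$ be the standard basis of $F^4$. For $X\in\fg$ set $Q_X(x)=\langle x,Xx\rangle$. The map $X\mapsto Q_X$ is a linear isomorphism from $\fg$ to the space of quadratic forms on $F^4$. The polar form of $Q_X$ is $2\langle x,Xy\rangle$, and $Q_{\Ad(g)^{-1}X}(x)=Q_X(gx)$ for $g\in G$. For example,
\begin{gather*}
Ax=(\varpi^{-1}x_4,\varpi^{-1}x_3,x_1,x_2),\\
Q_A(x)=2x_1x_2-\varpi^{-1}(x_3^2+x_4^2).
\end{gather*}

We use the following standard facts \cite{McN04,Nev11}. There are finitely many nilpotent orbits. Each is stable under multiplication by $(F^\times)^2$, and its boundary is a union of orbits of smaller dimension. The regular orbits are the four orbits $\cO_d=\Ad(G)n_d$ for $d\in F^\times/(F^\times)^2$, where
\[
n_dx=(0,x_1,dx_2,-x_3),\qquad Q_{n_d}(x)=dx_2^2-2x_1x_3 .
\]
Each $\cO_d$ is Zariski dense in the nilpotent cone. The other nilpotent orbits are represented by the forms $ax_1^2+bx_2^2$. Those with $ab\ne0$ are the subregular ones, and have the largest dimension after the regular ones.

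Fix a non-square $\epsilon\in\fo^\times$ and a square root $i\in\fo$ of $-1$. Define a subregular element $e$ by
\[
Q_e(x)=\epsilon x_1^2-\epsilon\varpi^{-1}x_2^2 .
\]
Finally, let
\[
S=\{s^2\mid s\in F\}\cup\{\varpi s^2\mid s\in F\}.
\]
This closed set consists of $0$ and the elements $\varpi^nu$ with $u$ a unit that is a square modulo $\fm$.

\begin{lemma}\label{lem:closure}
If $0\ne d\in S$, then $e$ is not in the closure of $\cO_d$.
\end{lemma}

\begin{proof}
The form $Q_{n_d}$ takes values in $S$ on the hyperplane $x_1=0$. A hyperplane meets every plane non-trivially, so for each $X\in\cO_d$ there is a primitive vector $w\in\fo v_1+\fo v_2$ with $Q_X(w)\in S$. The primitive vectors form a compact set, so the same is true for $X$ in the closure of $\cO_d$. It is false for $X=e$: the two terms of $Q_e$ have valuations of different parity, so $Q_e(w)$ lies in $\epsilon(F^\times)^2\cup\epsilon\varpi(F^\times)^2$.
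\end{proof}

\section{Asymptotic cones and proof of Theorem \ref{main}}

Put $\fg_0=\fg\cap\fA$ and $\Omega=\Ad(G)(A+\fg_0)$. Let $\Cone\subset\fg$ be the set of limits of convergent sequences $\varpi^{2m_j}X_j$ with $X_j\in\Omega$ and $m_j\to+\infty$. It is stable under $G$. The theorem rests on three propositions.

\begin{proposition}\label{prop:cone}
Every element of $\Cone$ lies in the closure of an orbit $\cO$ with $c_\cO(\pi)\neq0$. Conversely, a regular orbit $\cO$ with $c_\cO(\pi)\ne0$ is contained in $\Cone$.
\end{proposition}

\begin{proposition}\label{prop:reg}
For $d\in F^\times$, we have $n_d\in\Cone$ if and only if $d\in S$.
\end{proposition}

\begin{proposition}\label{prop:sub}
We have $e\in\Cone$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
A regular orbit is not in the closure of any other nilpotent orbit. By Propositions~\ref{prop:cone} and~\ref{prop:reg}, the regular orbits occurring in \eqref{LCE} are therefore exactly $\cO_1$ and $\cO_\varpi$. They belong to $\WF^{rat}(\pi)$, and they make up $\WF^{Zar}(\pi)$.

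By Propositions~\ref{prop:cone} and~\ref{prop:sub}, some orbit occurring in \eqref{LCE} has $e$ in its closure. No such orbit is regular, by Lemma~\ref{lem:closure}, so for dimension reasons the only one is $\Ad(G)e$. Thus $\Ad(G)e\in\WF^{rat}(\pi)$.
\end{proof}

We turn to the propositions. By a \emph{datum} we mean a pair $(R,X)$, where $R\subset M_4(F)$ is an $\fo$-lattice closed under multiplication and consisting of topologically nilpotent elements, and $X\in\fg$ satisfies $\Tr(Xrr')\in\fm$ for all $r,r'\in R$. Put $L=\fg\cap R$ and $L^\perp=\{Z\in\fg\mid\Tr(ZL)\subset\fm\}$. A datum gives a compact open subgroup, a character of it, and a coset:
\[
K=G\cap(1+R),\qquad\chi(k)=\psi(\Tr X(k-1)),\qquad C=X+L^\perp .
\]
The group $G$ acts on data by conjugation. The pair $(\fP,A)$ is a datum because $\fP^2=\varpi\fA$. It gives $J$, $\tilde\psi_A$ and $A+\fg_0$, since $\fA$ is the dual of $\fP$ in $M_4(F)$, both are stable under the symplectic adjoint, and $2$ is a unit.

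The Cayley transform
\[
Y\longmapsto(1+Y/2)(1-Y/2)^{-1}=1+Y+Y^2/2+\cdots
\]
is a bijection $L\to K$, with inverse $1+u\mapsto u(1+u/2)^{-1}$. It pulls $\chi$ back to $\psi(\Tr XY)$. Given two data, we apply this to $R\cap R'$ and use $(L\cap L')^\perp=L^\perp+(L')^\perp$ to obtain
\begin{equation}\label{agree}
\chi=\chi'\text{ on }K\cap K'\iff C\cap C'\neq\emptyset .
\end{equation}
We need two lemmas. The first serves only to prove the second.

\begin{lemma}\label{lem:intertwine}
Let $k\in G$ with $k-1$ topologically nilpotent. If $\Ad(k)(A+\fg_0)$ meets $A+\fg_0$, then $k\in J$.
\end{lemma}

\begin{lemma}\label{lem:types}
For any datum, $\pi|_K$ contains $\chi$ if and only if $C$ meets $\Omega$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Let $N\in\fg$. The sets $B=N+\varpi^a\fg(\fo)^\perp$ with $a\in\mathbb Z$ form a basis of neighborhoods of $N$, where $\fg(\fo)=\fg\cap M_4(\fo)$. Fix one of them. For $m\gg0$ put
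\[
\ell=2m-a,\qquad R=\varpi^\ell M_4(\fo),\qquad X=\varpi^{-2m}N .
\]
Then $\varpi^{2\ell}X\to0$ as $m\to\infty$. So for $m\gg0$ the pair $(R,X)$ is a datum, with coset $C=\varpi^{-2m}B$. Moreover $L\subset U$, the map $\exp$ is a bijection $L\to K$, and $\chi(\exp Y)=\psi(\Tr XY)$ for $Y\in L$.

Apply \eqref{LCE} to $f(Y)=\psi(-\Tr XY)\one_L(Y)$. As $f\circ\log=\chi^{-1}\one_K$ and $\hat f=\vol(L)\one_C$, we get
\[
\vol(K)\dim\Hom_K(\chi,\pi)=\vol(L)\sum_\cO c_\cO(\pi)\,I_\cO(\one_C).
\]
By Lemma~\ref{lem:types}, the left side is non-zero exactly when $B$ meets $\varpi^{2m}\Omega$. Since $\varpi^{2m}\cO=\cO$, the number $I_\cO(\one_C)$ is positive if $\cO$ meets $B$, and zero otherwise.

Suppose $N$ lies in the closure of no orbit with $c_\cO(\pi)\ne0$, and choose $B$ missing all these orbits. The sum vanishes for all $m\gg0$, so $N\notin\Cone$. Suppose instead that $N$ lies in a regular orbit with $c_\cO(\pi)\neq0$. Every sufficiently small $B$ meets no other nilpotent orbit. For such $B$ and all $m\gg0$ the sum has exactly one non-zero term, so $N\in\Cone$.
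\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:intertwine}]
Let $\delta=\operatorname{diag}(\sqrt\varpi,\sqrt\varpi,1,1)$. For $Z\in M_4(F)$, let $\|Z\|$ be the largest absolute value of an entry of $\delta Z\delta^{-1}$. This norm is submultiplicative, and $\fA$ and $\fP$ are defined by $\|Z\|\le1$ and $\|Z\|<1$ respectively. Also $\delta A\delta^{-1}=\sigma/\sqrt\varpi$, where $\sigma$ is the permutation matrix of a $4$-cycle.

Put $u=k-1$ and suppose $\|u\|\ge1$. By hypothesis $k(A+Z)=(A+Z')k$ for some $Z,Z'\in\fg_0$, so
\[
\|uA-Au\|=\|Z'k-kZ\|\le\|u\| .
\]
Write $\delta u\delta^{-1}=\lambda u_0$ with $\lambda\in F(\sqrt\varpi)$ and $|\lambda|=\|u\|$. The matrix $u_0$ is integral, and its reduction $\bar u_0$ is non-zero. It is nilpotent, because $u^n\to0$ and $|\lambda|\ge1$. The inequality above shows that $\bar u_0$ commutes with $\bar\sigma$. But $\bar\sigma$ has four distinct eigenvalues, so $\bar u_0$ is also diagonalizable, a contradiction. Hence $u\in\fP$.
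\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:types}]
Let $P=\int_K\chi(k)^{-1}\pi(k)\,dk$, with $K$ of volume one, be the projector onto the $\chi$-eigenspace. Let $P_0$ be the projector for the datum $(\fP,A)$, and choose $\xi\ne0$ with $P_0\xi=\xi$.

For $g\in G$, the vector $\pi(g)\xi$ transforms under $gJg^{-1}$ by the character $\chi'$ of the datum $\Ad(g)(\fP,A)$. For $k\in K\cap gJg^{-1}$ we have
\[
\chi(k)P\pi(g)\xi=P\pi(k)\pi(g)\xi=\chi'(k)P\pi(g)\xi .
\]
Thus \eqref{agree} gives
\begin{equation}\label{meet}
P\pi(g)\xi\neq0\ \Longrightarrow\ C\text{ meets }\Ad(g)(A+\fg_0).
\end{equation}
The vectors $\pi(g)\xi$ span $\pi$, so $P\ne0$ implies that $C$ meets $\Omega$.

For the converse, we may conjugate the datum and assume that $C$ meets $A+\fg_0$. Then $\chi=\tilde\psi_A$ on $K\cap J$, by \eqref{agree}. For $k\in K\setminus J$ we have $P_0\pi(k)\xi=0$, by Lemma~\ref{lem:intertwine} and \eqref{meet} applied to $P_0$. Therefore
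\[
P_0P\xi=\int_{K\cap J}\chi(k)^{-1}\tilde\psi_A(k)\,\xi\,dk=\vol(K\cap J)\,\xi\ne0,
\]
and $P\neq0$.
\end{proof}

What remains concerns only quadratic forms. Two linearly independent vectors $w_1,w_2$ with $\langle w_1,w_2\rangle=0$ extend to a basis $w_1,\dots,w_4$ that is a $G$-translate of $v_1,\dots,v_4$. For an integer $h\ge1$ and $t=\varpi^m$, the form
\begin{equation}\label{contract}
t^2\,Q_A\bigl(t^{-h}x_1w_1+t^{-1}x_2w_2+t\,x_3w_3+t^hx_4w_4\bigr)
\end{equation}
corresponds to an element of $t^2\Ad(G)A$. If it converges as $m\to+\infty$, its limit therefore corresponds to an element of $\Cone$. To exclude elements from $\Cone$ we use the following.

\begin{lemma}\label{lem:isotropic}
If $X\in\Omega$ and $Q_X(x)=0$, then $Q_X(Xx)\in S$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Suppose $Q_A(w_1)=0$ and $Q_A(Aw_1)=d\ne0$. Then $w_1$ and $w_2=Aw_1$ are independent and $\langle w_1,w_2\rangle=0$, so they extend to a basis as above. For $j>1$, the coefficient of $x_1x_j$ in $Q_A(\sum x_jw_j)$ is $2\langle w_j,w_2\rangle$. This is $-2$ for $j=3$ and $0$ otherwise. Hence \eqref{contract} with $h=3$ tends to $dx_2^2-2x_1x_3$, and $n_d\in\Cone$. The choices $w_1=v_1$ and $w_1=v_3+iv_4$ give
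\[
d=-\varpi^{-1}\qquad\text{and}\qquad d=2i\varpi^{-2}=(1+i)^2\varpi^{-2}.
\]
These represent the two square classes in $S\setminus\{0\}$.

Conversely, let $X_j\to n_d$ with $X_j\in\varpi^{2m_j}\Omega$. The coefficients of the polynomial $Q_{X_j}(v_1+sv_3)$ in $s$ tend to those of $-2s$. By Hensel's lemma it has, for large $j$, a root $s_j$ with $s_j\to0$. Lemma~\ref{lem:isotropic} is unaffected by multiplying $X$ by a non-zero square, so
\[
Q_{X_j}\bigl(X_j(v_1+s_jv_3)\bigr)\in S .
\]
These values tend to $Q_{n_d}(n_dv_1)=d$, and $S$ is closed. Thus $d\in S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:isotropic}]
After conjugating and scaling, we may assume that $X\in A+\fg_0$ and that $x$ is primitive in $\Lambda=\fo^4$. Let $\Lambda'=\{y\in\Lambda\mid y_3,y_4\in\fm\}$. Elements of $\fg_0$ preserve both lattices, and $\langle\Lambda',\Lambda'\rangle\subset\fm$. So, modulo $\fm$,
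\begin{alignat*}{2}
-\varpi Q_X(y)&\equiv y_3^2+y_4^2&\qquad&\text{for }y\in\Lambda,\\
Q_X(y)&\equiv2y_1y_2&&\text{for }y\in\Lambda'.
\end{alignat*}

If $x\notin\Lambda'$, then $Q_X(x)=0$ gives $x_3^2+x_4^2\equiv0$, so $x_3$ and $x_4$ are both units. Since $\varpi Xx\in(x_4,x_3,0,0)+\varpi\Lambda\subset\Lambda'$, we find
\[
\varpi^2Q_X(Xx)\equiv2x_3x_4\equiv(x_3+x_4)^2 .
\]
If $x\in\Lambda'$, then $Q_X(x)=0$ gives $x_1x_2\equiv0$, so exactly one of $x_1,x_2$ is a unit. Since $Xx\in(0,0,x_1,x_2)+\Lambda'\subset\Lambda$, we find
\[
-\varpi Q_X(Xx)\equiv x_1^2+x_2^2\equiv(x_1+x_2)^2 .
\]
In both cases the residue is a non-zero square, so $Q_X(Xx)\in S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
We first find $z\in\F_q$ such that $2z$ and $1+z^2$ are both non-squares. The first condition holds for $(q-1)/2$ values of $z$. So does the second: for $z\ne\pm i$, the element $1+z^2$ has the same square class as $(z+i)/(z-i)$, which takes each value in $\F_q\setminus\{0,1\}$ once. Neither condition holds for $z\in\{0,i,-i\}$, because $0$, $1$ and $\pm2i=(1\pm i)^2$ are squares. Two subsets of size $(q-1)/2$ in a set of size $q-3$ must meet, so $z$ exists.

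Lift $z$ to $\fo$, and write $2z=\epsilon\alpha^2$ and $1+z^2=\epsilon\beta^2$ with $\alpha,\beta\in\fo^\times$. The vectors
\[
w_1=\alpha^{-1}(v_1+zv_2),\qquad w_2=\beta^{-1}(v_3-zv_4)
\]
are independent and satisfy $\langle w_1,w_2\rangle=0$. With $h=1$, the form \eqref{contract} tends to
\[
Q_A(x_1w_1+x_2w_2)=\epsilon x_1^2-\epsilon\varpi^{-1}x_2^2=Q_e(x).\qedhere
\]
\end{proof}

\begin{remark}
The condition on $z$ is the one that defines the genus one curve in \cite[Lemma~3.5]{Tsa25}. The count above replaces the appeal to rational points on such curves.
\end{remark}

\begin{remark}
The theorem determines the whole set: $\WF^{rat}(\pi)=\{\cO_1,\cO_\varpi,\Ad(G)e\}$. It suffices to see that every non-regular nilpotent orbit lies in the closure of one of these three. Such an orbit comes from a binary form in $x_1,x_2$, and equivalent binary forms give the same orbit since $\mathrm{GL}_2(F)\subset G$.

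If the form represents a non-zero $b\in S$, write it as $ax_1^2+bx_2^2$. The symplectic substitution $x_3\mapsto x_3-ax_1/2$, $x_4\mapsto x_4-ax_2/2$ turns $Q_{n_b}$ into $ax_1^2+bx_2^2-2x_1x_3$. Rescaling as in \eqref{contract} with $h=1$ stays within $\cO_b$ and removes the last term in the limit.

The forms $b(x_1^2+x_2^2)$ with $b\neq0$ are hyperbolic and so represent $1$. Up to equivalence, the only forms left are therefore $Q_e$, its two terms, and $0$. All of these lie in the closure of $\Ad(G)e$.
\end{remark}

\begin{thebibliography}{McN04}

\bibitem[BS09]{BS09}
C.~Blondel and S.~Stevens, \emph{Genericity of supercuspidal representations of $p$-adic $\Sp_4$}, Compos. Math. \textbf{145} (2009); arXiv:0708.2636.

\bibitem[BV80]{BV80}
D.~Barbasch and D.~A. Vogan, Jr., \emph{The local structure of characters}, J. Funct. Anal. \textbf{37} (1980), 27--55.

\bibitem[CO23]{CO23}
D.~Ciubotaru and E.~Okada, \emph{Local character expansions and asymptotic cones over finite fields}, arXiv:2307.06780.

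\bibitem[De02]{De02}
S.~DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 391--422.

\bibitem[HC99]{HC}
Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, notes by S.~DeBacker and P.~J. Sally, Jr., University Lecture Series, vol.~16, Amer. Math. Soc., 1999.

\bibitem[How77]{How77}
R.~Howe, \emph{Kirillov theory for compact $p$-adic groups}, Pacific J. Math. \textbf{73} (1977), 365--381.

\bibitem[KM03]{KM03}
J.-L. Kim and F.~Murnaghan, \emph{Character expansions and unrefined minimal $K$-types}, Amer. J. Math. \textbf{125} (2003), 1199--1234.

\bibitem[McN04]{McN04}
G.~J. McNinch, \emph{Nilpotent orbits over ground fields of good characteristic}, Math. Ann. \textbf{329} (2004), 49--85.

\bibitem[MW87]{MW87}
C.~M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

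\bibitem[Nev11]{Nev11}
M.~Nevins, \emph{On nilpotent orbits of $\mathrm{SL}_n$ and $\Sp_{2n}$ over a local non-Archimedean field}, Algebr. Represent. Theory \textbf{14} (2011), 161--190.

\bibitem[Nev24]{Nev24}
M.~Nevins, \emph{The local character expansion as branching rules: nilpotent cones and the case of $\mathrm{SL}(2)$}, Pacific J. Math. \textbf{329} (2024), no.~2; arXiv:2309.17213.

\bibitem[Prz90]{Prz90}
T.~Przebinda, \emph{The wave front set and the asymptotic support for $p$-adic groups}, Pacific J. Math. \textbf{141} (1990), no.~2.

\bibitem[RY14]{RY14}
M.~Reeder and J.-K. Yu, \emph{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. \textbf{27} (2014), 437--477.

\bibitem[Tsa23]{Tsa23}
C.-C. Tsai, \emph{Wave-front sets for $p$-adic Lie algebras}, arXiv:2311.08078.

\bibitem[Tsa25]{Tsa25}
C.-C. Tsai, \emph{On two definitions of wave-front sets for $p$-adic groups}, Algebra Number Theory \textbf{19} (2025); arXiv:2306.09536.

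\end{thebibliography}

\end{document}
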